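# The Very Weak 0-1 Law for Random Ordered Graphs Beyond Summability

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let $M_n=(n,<,R)$ be the random ordered graph in which $\{u,v\}$ is an edge with probability $p_{|u-v|}$, and let $a^n_\psi$ be the probability of a first order sentence $\psi$. Shelah proved that $a^{n+1}_\psi-a^n_\psi\to0$ when $\sum p_i<\infty$. We prove this assuming only that the number of edges needed to cover the interval tends to infinity in probability. For monotone upper bounds on $p_i$, taken up to a summable term, this condition is also necessary. Some monotone divergent series satisfy it, but none that diverges at a primitive recursive rate. We also prove the law, with no restriction on the size of $p_i$, under a sharp smoothness condition which covers $p_i=i^{-a}$ for every $a>0$.

## §0 Introduction

The logic of the models $M_n$ was first studied by Łuczak and Shelah [LuSh 435], who showed that $a^n_\psi$ may diverge even when $\sum p_i<\infty$. Shelah [Sh 463, 1.4] proved that summability still gives the *very weak 0-1 law*, $a^{n+1}_\psi-a^n_\psi\to0$. For constant edge probability the law was proved in [Sh 548], using Boolean circuits. In that case Boppana and Spencer [BoSp] replaced $n+1$ by $n+h$ for $h\le n/(\log n)^{t(\psi)}$, and showed that this range is optimal. Doron and Shelah [DoSh 953], working without the order, determined when the ordinary 0-1 law holds for all sequences below a given one. We ask the same question for the very weak law with order.

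The answer depends on a covering condition, which we call thinness (1.1). Every thin sequence obeys the law (1.3). Below a monotone bound which is not thin, and is at least $i^{-\alpha}$ for some $\alpha<2$, the law can fail (1.4). The dividing line lies strictly beyond summability, at Ackermannian rates of divergence (1.5). For example, the law fails for some $p_i\le 1/(i\log i)$. It nevertheless holds for $p_i=1/(i\log i)$ itself, by the smoothness theorem 1.6.

The positive results (§2, §3) use the vertex deletion coupling and the distorted sums of [Sh 463], together with circuit bounds as in [Sh 548] and [BoSp]. The main work is the converse (§4). We allow only edges of even length and find a sentence which certifies that the last vertex is even. It follows a path of the hierarchical kind known from long range percolation ([NS], [BB], [Bi]), by the recursion of Savitch [Sa]. The long edges supply the auxiliary quantifiers. Coding small sets in random ordered structures goes back to [CHSh 245] and [FW]. The additional point here is that one branch of the hierarchy carries only logarithmically many bits, so it can be coded even though the whole path cannot. Divergent thin series are treated in §5.

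**Notation.** We identify $n$ with $\{0,\dots,n-1\}$. The sequences $\bar p,\bar q$ have values in $[0,1]$, and $\bar p\le\bar q$ is meant coordinatewise. Edges are drawn independently, and $p_0=0$. Intervals consist of integers unless called real. All formulas are first order.

## §1 Thin Sequences and the Very Weak Law

**1.1 Definition.** 1) $\bar p$ *obeys the law* if $a^{n+1}_\psi-a^n_\psi\to0$ for every sentence $\psi$ in the vocabulary $\{<,R\}$.

2) $\kappa(M_n)$ is the least number of real intervals $[u,v]$, with $uRv$ or $v=u+1$, that cover the real interval $[0,n-1]$. We call $\bar p$ *thin* if $\kappa(M_n)\to\infty$ in probability.

3) For $0<\varepsilon<1$, the *$\varepsilon$-ladder* of $M_n$ is the following deterministic sequence. Put $r_0=0$. If $r_j<n-1$, let $r_{j+1}$ be the least $r>r_j$ such that
$$\Pr(\text{some edge }uv\text{ has }u\le r_j,\ v>r)\le\varepsilon .$$
If $r_j=n-1$, let $r_{j+1}=n-1$.

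**1.2 Claim.** The following are equivalent:

(a) $\bar p$ is thin;

(b) for all $k,\varepsilon$, we have $r_k<n/2$ for all large $n$;

(c) for all $k,\varepsilon$, we have $r_k<n-1$ for all large $n$.

Summable sequences are thin, and so is any sequence below a thin one.

*Proof.* By minimality, a single allowed interval covers $[r_j,r_{j+1}]$ with probability at least $\varepsilon$. These events and their mirror images are increasing, hence positively correlated by Harris's inequality. So $r_k\ge n/2$ implies $\Pr(\kappa\le2k)\ge\varepsilon^{2k}$, and (a) implies (b). Clearly (b) implies (c). For the remaining implication, note:

$(*)$ If $x_0\ge0$, $x_k<n-1$, and for each $j<k$ we have $x_{j+1}\ge x_j+1$ and no edge leads from $[0,x_j]$ beyond $x_{j+1}$, then $\kappa>k$.

Thus $r_k<n-1$ gives $\Pr(\kappa\le k)\le k\varepsilon$, and (c) implies (a). For summable $\bar p$, each $r_k$ is bounded in $n$. Finally, removing edges cannot decrease $\kappa$. ∎

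**1.3 Theorem.** Every thin sequence obeys the law.

**1.4 Theorem.** Let $\bar q$ be any nonincreasing sequence and let $1<\alpha<2$. The following are equivalent:

(a) $\bar q$ is thin;

(b) every $\bar p$ with $p_i\le\max(q_i,i^{-\alpha})$ obeys the law.

If $q_i\ge i^{-\alpha}$ for all large $i$, then they are also equivalent to:

(c) every $\bar p\le\bar q$ obeys the law.

**1.5 Theorem.** 1) There is a nonincreasing thin $\bar q$ with $\sum q_i=\infty$.

2) For every such $\bar q$, the function $y\mapsto\min\{n:\sum_{i\le n}q_i\ge y\}$ eventually exceeds every primitive recursive function.

**1.6 Theorem.** Suppose that $\sigma$ is nonincreasing and that, for all large $i$,
$$|p_{i+1}-p_i|\le\sigma(i)\min(p_i,1-p_i).$$

1) If $\sigma(i)=O((\log i)^{-t})$ for every $t$, then $\bar p$ obeys the law.

2) If $\sigma(i)=O(1/i)$, then for every $\psi$ there is $t$ such that
$$\max_{0\le h\le n/(\log n)^t}|a_\psi^{n+h}-a_\psi^n|\to0 .$$

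3) No single value of $t$ suffices in part 1.

**1.7 Discussion.** By 1.2 and 1.5(1), Theorem 1.3 strictly extends the main theorem of [Sh 463]. By 1.4 and 1.5(2), no bound of the form $1/(i\log i\,\log\log i\cdots\log^{(k)}i)$ ensures the law. Theorem 1.6(2) extends the Boppana–Spencer range to every $p_i=i^{-a}$, summable or not.

We do not characterize the individual sequences that obey the law. Nor do we decide whether (c) implies (a) in 1.4 without a lower bound on $\bar q$.

## §2 Model Theory: Types and Circuits

Circuits have unbounded fan-in AND and OR gates and negations. For $f:\{0,1\}^k\to\{0,1\}$, let $\mathrm{as}(f)=\sum_j\Pr_z(f(z)\ne f(z\oplus e_j))$, with $z$ uniform.

**2.1 Fact** (Boppana [Bo]). If $f$ has a circuit of depth $d$ and size $S\ge2$, then $\mathrm{as}(f)=O_d((\log S)^d)$.

The following consequences are standard. The second is a form of the coin problem bound; compare [SV].

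**2.2 Conclusion.** Let $f$ be as in 2.1.

1) If $k=2s+1$, the averages of $f$ over $|z|=s$ and over $|z|=s+1$ differ by $O_d((\log S)^d/\sqrt k)$.

2) Let two product measures have parameters $b_j,b_j'$ with $|b_j'-b_j|\le\eta\min(b_j,1-b_j)$, where $\eta\le1/2$. Then the two expectations of $f$ differ by $O_d(\eta(\log S)^d)$.

*Proof.* 1) The cube edges between the two levels form a regular bipartite graph with $\Omega(2^k\sqrt k)$ edges. The function $f$ changes on at most $2^k\mathrm{as}(f)$ of them.

2) Draw $X^0,X^1$ independently from a product measure with parameters $c_j$. Apply 2.1 to $z\mapsto f((X_j^{z_j})_j)$ and average. This gives
$$\sum_j2c_j(1-c_j)\Pr\nolimits_c(j\text{ is pivotal})=O_d((\log S)^d).$$
Now $|\partial\,\mathbb E_cf/\partial c_j|\le\Pr_c(j\text{ is pivotal})$. On the segment from $b$ to $b'$ we have $|b'_j-b_j|\le4\eta c_j(1-c_j)$. Integrate along this segment. ∎

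Next comes the case we need of the distorted sum lemma [Sh 463, §2]; see also [Gf].

**2.3 Claim.** Let $\mathcal S$ be a finite linear order divided into intervals $B_0<\dots<B_k$, $k\geq 1$, each named by a unary predicate. Suppose it has a fixed number of further unary and binary relations, the latter joining only points in equal or adjacent blocks. For fixed $d,t$, the $t$-tuples realize $O(k^t)$ types of quantifier depth $d$.

*Proof.* Put $e_0=0$ and $e_{d+1}=3e_d+1$. Let $\mathcal S_d(\bar a)$ be the substructure on the blocks whose index is within $e_d$ of a block meeting $\bar a$. Suppose that $\bar a,\bar b$ lie coordinatewise in the same blocks and have the same $d$-type in $\mathcal S_d(\bar a)$. We show by induction that they have the same $d$-type in $\mathcal S$.

This is clear for $d=0$. For $d+1$, we must answer a move $c$ in the Ehrenfeucht game.

If $c$ is within $2e_d+1$ blocks of $\bar a$, answer inside $\mathcal S_{d+1}(\bar a)$. The structure $\mathcal S_d(\bar ac)$ is a quantifier free definable part of this one, so the induction hypothesis applies.

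Otherwise answer by $c$ itself. The structures $\mathcal S_d(\bar a)$ and $\mathcal S_d(c)$ are disjoint and are related only by the order, which is determined by the block names. So the strategies on the two combine, and again the induction hypothesis applies.

Once the blocks of $\bar a$ are given, $\mathcal S_d(\bar a)$ has boundedly many nonempty predicates, hence boundedly many $d$-types. ∎

## §3 Proof of Theorems 1.3 and 1.6

**3.1 The drawing.** Fix $\psi$, $n$, $h\ge1$ and $k=2s+1\ge3$, and put $N=n+(s+1)h$. Choose intervals $I_1<\dots<I_k$ of length $h$ in $[0,N)$, called *sites*. For $z\in\{0,1\}^k$, let $V_z$ be $[0,N)$ minus the sites with $z_j=0$. Then $|V_z|=n$ if $|z|=s$, and $|V_z|=n+h$ if $|z|=s+1$.

Take independent uniform $\xi_{uv}\in[0,1]$ for $u<v<N$. Define $G_z$ on $V_z$ by joining $u<v$ when
$$\xi_{uv}<p_{d_z(u,v)},\qquad d_z(u,v)=|V_z\cap(u,v]|.$$
So $G_z$ is distributed as $M_{|V_z|}$.

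Call a pair *long* if $[u,v]$ meets two sites. Define $G'_z$ like $G_z$, except that a long pair is joined when $\xi_{uv}<c_{uv}$, where $c_{uv}$ does not depend on $z$.

For fixed $\xi$, each atomic statement about $G'_z$ depends on at most one bit of $z$. Replacing quantifiers by gates gives a circuit for $z\mapsto[G'_z\models\psi]$, of depth $d=d(\psi)$ and size $N^{O(1)}$. If $S$ is any size bound valid for all $\xi$, then 2.2(1) gives
$$|a^{n+h}_\psi-a^n_\psi|\le O\Big(\frac{(\log S)^d}{\sqrt k}\Big)+2\max_z\big|\Pr(G_z\models\psi)-\Pr(G'_z\models\psi)\big|.\tag{3.1}$$

**3.2 Proof of 1.3.** Fix $k$ and $\varepsilon$, and take $h=1$ and $c_{uv}=0$. Let $(r_j)$ be the $\varepsilon$-ladder of $M_N$. For large $n$, Claim 1.2 lets us use the sites $x_j=r_{(k+2)j}$, $1\le j\le k$, with $x_k<N-1$.

A long edge has $u\le x_j$ and $v\ge x_{j+1}$ for some $j$. In $V_z$, the position of $u$ is at most $x_j$, and that of $v$ is at least $x_{j+1}-k>r_{(k+2)j+1}$. Since $M_{|V_z|}$ is an initial segment of $M_N$, we get $\Pr(G_z\ne G'_z)\le k\varepsilon$.

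We claim that $S=k^{O(1)}$ will do. Fix $\xi$ and start a new block of $[0,N)$ at each site. Form $\mathcal S$ as in 2.3, with a predicate for the sites and two edge relations. These record the outcome of each pair that is not long, for the two values of its bit.

For each $z$, the graph $G'_z$ is quantifier free definable in $\mathcal S$. So the gate for a subformula $\varphi(\bar a)$ of $\psi$ computes a function of $z$ that depends only on the type of $\bar a$ in $\mathcal S$, at the quantifier depth of $\psi$. By 2.3, identifying equal gates leaves $k^{O(1)}$ gates.

Hence $\limsup_n|a^{n+1}_\psi-a^n_\psi|\le O((\log k)^d/\sqrt k)+2k\varepsilon$. Let $\varepsilon\to0$ and then $k\to\infty$. ∎

**3.3 Proof of 1.6(1),(2).** Suppose $kh\le n$. Separate consecutive sites by $L=\lfloor n/2k\rfloor$ other vertices, and take $c_{uv}=p_{v-u}$. For a long pair, $i=d_z(u,v)$ satisfies $L\le i\le v-u\le i+kh$. If $L$ is large and $kh\sigma(L)\le1/4$, iterating the hypothesis gives
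$$|p_{v-u}-p_i|\le\big((1+\sigma(L))^{kh}-1\big)\min(p_i,1-p_i)\le2kh\sigma(L)\min(p_i,1-p_i).$$
Apply 2.2(2) to $\psi$ as a function of the edges on $V_z$. With (3.1), this yields, for some $d=d(\psi)$,
$$|a^{n+h}_\psi-a^n_\psi|=O\big((\log n)^d\,(k^{-1/2}+kh\sigma(L))\big).$$
Take $k$ odd with $k\sim(\log n)^{2d+2}$. Part 1 follows with $h=1$, and part 2 with $t=5d+5$. ∎

**3.4 Proof of 1.6(3).** Given $t\ge1$, let $p_1=1/2$ and $p_i=\frac12+(-1)^i\min(\frac16,(\log i)^{-t})$ for $i\ge2$. The hypothesis holds with $\sigma(i)=O((\log i)^{-t})$. Let $Z$ consist of the last $T=\lceil(\log n)^{2t+2}\rceil$ vertices, and let $s=\lfloor(\log n)^{1/3}\rfloor$.

With probability tending to 1, one formula with parameters defines every binary relation on $Z$ with at most $s$ pairs. Indeed, the field $F$ of the relation can be the common neighbourhood in $Z$ of an interval of length $\lceil10\log T\rceil$. The relation itself can be
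$$\{(x,y)\in F^2:\exists w\in W\ (wRx\wedge(w+1)Ry)\}$$
for an interval $W$ with three vertices per pair, whose neighbourhoods in $F$ are $\{x\},\{y\},\emptyset$. A given interval outside $Z$ succeeds at either task with probability $n^{-o(1)}$. There are $n^{1-o(1)}$ disjoint intervals and only $n^{o(1)}$ relations.

For definable sets $X,Y$, let $E_0(x,x',y,y')$ say that $|X\cap(x,x']|=|Y\cap(y,y']|\le1$. Let $E_{j+1}$ say that either $E_j$ holds, or some relation defined as above is an increasing partial bijection with first pair $(x,y)$ and last pair $(x',y')$, whose consecutive pairs satisfy $E_j$.

Each $E_j$ implies that the two cardinalities are equal. Inside $Z$, it holds whenever they are equal and at most $(s-1)^j$. So a fixed formula certifies all such equalities inside $Z$ and never certifies a false one. From it we get formulas certifying strict inequalities, and the parity of $n-1-v$, in the same sense.

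Let $X$ and $Y$ be the sets of neighbours $v$ of $0$ for which $n-1-v$ is certified even and odd, respectively. Call $u$ *positive* if every $v>u$ has certified parity and $|X\cap(u,n)|>|Y\cap(u,n)|$ is certified. Define *negative* symmetrically.

By Hoeffding's inequality, with probability tending to 1 the sum $\sum_{v>u}(-1)^{n-1-v}[0Rv]$ has sign $(-1)^{n-1}$ for all $u\le\min Z$. So the probability of "some $u$ is positive and no smaller vertex is negative" tends to 1 along odd $n$ and to 0 along even $n$. ∎

## §4 Defining Parity

**4.1 Theorem.** Suppose $\bar q$ is nonincreasing and not thin, and $q_i\ge i^{-\alpha}$ for all large $i$, where $\alpha<2$. Then there is $\bar p\le\bar q$ with the following property. For every $\varepsilon>0$, some $\psi$ has $a^n_\psi=0$ for all even $n$ and $a^n_\psi>1-\varepsilon$ for infinitely many odd $n$.

**4.2 Context.** Put $\pi(i)=\min(q_{2^t},2^{-t})$ for $2^{t-1}<i\le2^t$. Let $p_i=\pi(i)$ for even $i\geq 2$, and $p_i=0$ for odd $i$. The function $\pi$ is nonincreasing, and $\pi(i)\le\min(q_i,1/i)$. Increasing $\alpha$, we may assume that $1<\alpha<2$ and that $\pi(i)\ge i^{-\alpha}$ for large $i$. Comparing dyadic blocks gives, for $a\ge8$,
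$$\sum_{a/4\le i\le n}p_i\ge\frac14\min\Big(1,\sum_{a\le i<n}q_i\Big).\tag{4.1}$$

Put
$$\delta=(2-\alpha)/20,\qquad\gamma=\delta/4,\qquad D=2/\gamma.$$
Let $\ell^+$ be the largest power of 2 not exceeding $\ell^{1+\gamma}$. The *scales* are $\ell_0,\ell_0^+,\ell_0^{++},\dots$, where $\ell_0$ is a large power of 2. Fix $n\ge\ell_0$.

In this section constants depend only on $\bar q$ and $\alpha$. The expressions $o(1)$ and "with high probability" (whp) refer to $\ell_0\to\infty$, uniformly in $n$ and in the scales involved. No formula that we construct depends on $n$.

**4.3 Definition.** 1) A formula $\theta(x,y)$ is *sound* if it implies that $x-y$ is even, in every ordered graph on a finite interval whose edges all have even length. Equality and $R$ are sound. Soundness is preserved by disjunction, converse, composition and reversal of the order.

2) Let $\theta$ be sound and let $\ell\le n$ be a scale. A *$\theta$-cluster of scale $\ell$* consists of a fixed set $P\subseteq[0,\ell)$ of even numbers, called *ports*, with $0\in P$, and a random set $C\subseteq P$, such that:

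(a) $C$ is determined by the outcomes of the *used pairs*. These are the pairs inside $[0,\ell)$ and the pairs $u<v$ with $u\in[0,\ell)\setminus P$ and $v<\ell+n$.

(b) In every ordered graph with these outcomes, on a finite interval containing $[0,\ell+n)$, we have $\theta(u,v)$ for all $u,v\in C$.

(c) Either $C=\emptyset$, or $0\in C$ and $|C|\ge\ell^{1-\delta}$.

The *error* of the cluster is $\Pr(C=\emptyset)$.

Translates of a cluster by multiples of $\ell$ use disjoint sets of pairs. None of them uses a pair leading from a port to a vertex on the right of that port's block. This is the source of the independence used below.

**4.4 Claim.** Let $\ell\le m$ be scales $j$ steps apart, and cut $[0,m)$ into blocks of length $\ell$. Let $C_0,C_1,\dots$ be independent random sets of even numbers, one in each block. Suppose that each is nonempty with probability at least $3/4$, and has at least $\ell^{1-3\delta}$ points when nonempty. Suppose also that, given these sets, the pairs joining different sets are independent with their original probabilities.

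Join indices $t,t'$ when an edge joins $C_t$ to $C_{t'}$. Then whp either $C_0=\emptyset$, or at least $4^{-j}m/\ell$ indices are within distance $3^j$ of $0$.

*Proof.* Consider the aligned intervals whose length $\lambda$ is $i$ scales above $\ell$. Call one *good* if its first set is nonempty and at least a fraction $4^{-i}$ of its indices can be reached from the first, inside the interval, in at most $(3^i-1)/2$ steps. The sets so reached contain at least $4^{-i}(\lambda/\ell)\ell^{1-3\delta}\ge\lambda^{1-3\delta}$ points.

An interval of length $\lambda^+$ has $b=\lambda^+/\lambda$ children, which are good independently. It is good provided that its first child is good, at least $b/4$ children are good, and an edge joins the reached points of the first child to those of each other good child.

The expected number of edges for each such junction is at least $\lambda^{2-6\delta-\alpha-2\gamma}\ge\lambda^\delta$. Suppose that children are good with probability at least $1/2$. Then the probability that the first child is good and the parent is not is at most $e^{-b/8}+be^{-\lambda^\delta}$. The sum of these bounds over all scales is $o(1)$. This maintains the assumed bound $1/2$ inductively and proves the claim. ∎

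**4.5 Conclusion.** For every constant $c$ and sound $\theta$ there is a sound $\theta'$ with the following property. A $\theta$-cluster of scale $\ell$ and error at most $1/8$ yields a $\theta'$-cluster of any scale $m\in[\ell,\min(\ell^c,n)]$, with error larger by at most $o(1)$.

*Proof.* Apply 4.4 to the translates, keeping all their ports. If $C_0\ne\emptyset$ and enough indices are reached, let $C$ be the union of the reached sets. Otherwise let $C=\emptyset$. We have $4^{-j}(m/\ell)\ell^{1-\delta}\ge m^{1-\delta}$. As $j$ is bounded, a bounded composition of $\theta\vee R\vee{=}$ serves as $\theta'$. ∎

**4.6 Main Lemma.** There is a constant $c_0\geq 1$ such that for every sound $\theta$ there is a sound $\theta'$ with the following property. Suppose that there is a $\theta$-cluster of scale $\ell$ and error at most $1/8$, and that
$$\ell^{c_0}\le L\le n,\qquad\sum_{L\le i\le n}p_i\ge\ell^{-\delta}.$$
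Then there is a $\theta'$-cluster of some scale in $[L^{1/4},L^{1/3}]$, with error larger by at most $o(1)$.

*Proof.* **Stage A: the layout.** Let $\Lambda^+$ be the largest scale at most $L^{1/3}$, and $\Lambda$ its predecessor. Let $m$ be the largest scale with $m^{D+9}\le\Lambda^\gamma$. Choose $c_0$ so that $m\ge\ell^3$. Note that $\Lambda=m^{O(1)}$.

Cut $[0,\Lambda)$ into *windows* of length $m$. The first vertex of a window is its *root*. The roots will be the new ports.

Let $H=[\Lambda,\Lambda^+)$, and let $F$ be the union of the sets $\{i,i+1\}$ over even $i\in[L,n]$. A vertex $v<\Lambda^+$ is *linked* if it is not a root and has a neighbour in $F$. In that case let $f(v)$ be its least such neighbour.

A vertex $v<\Lambda^+$ has exactly one possible neighbour in $\{i,i+1\}$, and the probability of that edge lies between $\pi(i)$ and $\pi(i-\Lambda^+)$. So each non-root is linked with probability at least
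$$\tau:=1-\prod_{L\le i\le n}(1-p_i)\ge\ell^{-\delta}/2 .$$

**Stage B: quantifying over orders.** Consider a window, and let $A$ be its set of linked vertices. For an interval $H'\subseteq H$, send $u\in A$ to the linked $v\in H'$ with the least value $f(v)>f(u)$, taking the first such $v$ in case of a tie. If this map is defined and injective on $A$, it pulls $<$ back to a linear order of $A$. Call such orders *available*.

With the endpoints of the window, $H$ and $F$ as parameters, a formula can quantify over available orders.

$(*)_1$ For each window, fix in advance at most $\exp(m^3)$ pairs $(A',\mathcal O)$. Here $A'$ is a subset of the window, and $\mathcal O$ contains at least a fraction $m^{-D}$ of the linear orders of $A'$. Then whp, in every window, each of these $\mathcal O$ with $A'=A$ contains an available order.

To prove this, replace the probability of each possible edge from $[0,\Lambda^+)$ into $\{i,i+1\}$ by $\pi(i)$. By telescoping, the total variation cost is at most $(\Lambda^+)^2/L$. The first pairs $\{i,i+1\}$ hit by different vertices are now independent and identically distributed. Two of them coincide with probability at most $(\Lambda^+)^2/L$. So, at a cost $o(1)$, we may assume that non-roots are linked independently with probability $\tau$, and that $f$ orders them as independent uniform labels $\xi_v\in[0,1]$ would.

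Put $\eta=1/(\Lambda m^2)$. Except with probability $2/m$, the labels in each window are more than $\eta$ apart and are below $1-\eta$. Choose $\lceil m^{D+4}\rceil$ disjoint intervals $H_a\subseteq H$ of length $\Lambda m^4$. For a linked $u<\Lambda$, the probability that $H_a$ has no label in $(\xi_u,\xi_u+\eta)$ is at most $e^{-\tau m^2}\le e^{-m}$. So whp every $H_a$ gives an available order in every window.

Condition on the links and labels below $\Lambda$, and on the set of labels in each $H_a$. The positions of the labels inside the $H_a$ are still uniform and independent. Hence the orders of a given $A$ are independent and uniform. They all miss a given $\mathcal O$ with probability at most $\exp(-m^4)$. A union bound proves $(*)_1$.

Each set of orders used in Stages D and E is specified by one of five rules from the following data: two subsets of the window, a graph on it, a linear order on one of the subsets, and a list of at most $m$ points. This gives fewer than $\exp(m^3)$ possibilities. We apply $(*)_1$ to all of them that have proportion at least $m^{-D}$.

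**Stage C: good windows.** Place a translate $C_t$ of the given cluster in each block of length $\ell$ of the window. Let $C'_t=C_t\cap A$ if this set has at least $\ell^{1-3\delta}$ points, and $C'_t=\emptyset$ otherwise. The pairs from old ports to $F$ are unused. So, given $C_t\neq\emptyset$, whp $C'_t\ne\emptyset$.

Let $\lambda$ be the least scale which is at least $\max(\ell,e^{\sqrt{\log m}})$, and put $\rho=\log m/\log\lambda$. Then $3\le\rho\le\log\lambda$. If $\lambda\ne\ell$, then also $\rho\ge\frac14\log\lambda$. So in either case $\ell$ and $\lambda$ are $O(\log\rho)$ scales apart.

Apply 4.4 to the sets $C'_t$ in the $s$-th aligned interval of length $\lambda$ of the window, $s=0,1,\dots$. If its first set is nonempty and enough indices are reached, let $U_s$ be the union of the reached sets. Otherwise let $U_s=\emptyset$.

The $U_s$ are independent. Each is nonempty with probability at least $1/2$, and then $|U_s|\ge\lambda^{1-3\delta}$. Any two points of $U_s$ are joined inside $U_s$ by a path of $\rho^{O(1)}$ steps, each satisfying $\theta\vee R$. Put $U=\bigcup_sU_s\subseteq A$.

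Call the window *good* if $U_0\ne\emptyset$ and the following hold inside it.

(i) Every interval $W$ with $|W|\ge\lambda^{1+\gamma}/4$ contains at least $|W|\lambda^{-4\delta}$ points of $U$.

(ii) Two points of $U$ at distance at most $\lambda^{1+2\gamma}$ lie in the same $U_s$, or in two sets $U_s,U_{s'}$ joined by an edge.

(iii) If $W,W'$ are as in (i), all distances between them lie in $(\lambda,g]$, and $|W||W'|\pi(g)\ge\lambda^{9\delta}$, then an edge joins $U\cap W$ to $U\cap W'$.

(iv) The number of edges between two disjoint intervals is at most $\lambda$ plus six times its expectation.

Each clause has $m^{O(1)}$ instances, and $\log m\le(\log\lambda)^2$. By Chernoff's bounds, an instance of (i) or (iv) fails with probability $\exp(-\lambda^{\Omega(1)})$. The pairs between different $U_s$ have not been examined in forming $U$. Given the $U_s$ and (i), the expected number of suitable edges in an instance of (ii) or (iii) is at least $\lambda^\delta$. Hence a window is bad with probability at most the old error plus $o(1)$.

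In Stages D and E we work in a good window and assume the event of $(*)_1$.

**Stage D: paths in small sets.**

$(*)_2$ Let $Z\subseteq A$ be defined by a fixed formula with parameters, with $|Z|\le\lambda^{O(\log\rho)}$, and let $\chi$ be sound. Then some sound formula holds for any two points joined inside $Z$ by a $\chi$-path of $\rho^{O(1)}$ steps. It depends only on the two formulas and the implied constants.

Let $\chi^*(x,y)$ say that, for some parameters and some available order, $x,y\in Z$, $x$ does not come after $y$, and consecutive elements of $Z$ from $x$ to $y$ satisfy $\chi$. This formula is sound.

A uniform order, restricted to $Z$, begins with a given simple path of at most $s$ steps with probability at least $|Z|^{-s-1}$. So $\chi^*$ holds for the ends of such a path whenever $|Z|^{s+1}\le m^D$. Since $|Z|\le\min(m,m^{O(\log\rho)/\rho})$, we can take $s\ge\max(2,\Omega(\rho/\log\rho))\ge\rho^{\Omega(1)}$. Iterating $\chi\mapsto\chi^*$ a bounded number of times proves $(*)_2$.

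Apply $(*)_2$ with $Z$ the intersection of $A$ and an interval of length $\lambda^2$, and use (ii). We get a sound $\theta_1$ which holds for all pairs in $U$ at distance at most $\lambda^{1+2\gamma}$.

**Stage E: crossing a window.** A *$g$-gap* is a pair $(u,v)$ of points of $U$ with $\frac58g\le v-u\le\frac78g$. We find a sound $\theta_2$ which holds for every $m$-gap. Fix an $m$-gap $(x,y)$.

*The path.* Put $g_0=m$. While $g_i>\lambda^{1+2\gamma}$, let $g_{i+1}$ be the least power of 2 which is at least
$$\max\big(\lambda^{1+\gamma},\ \lambda^{5\delta}\pi(g_i)^{-1/2}\big).$$
Since $5\delta+\alpha/2=1-5\delta$, we have $g_{i+1}\le g_i^{1-\gamma/2}$. So the sequence stops at some $g_J$ with $J=O(\log\rho)$, and
$$\prod_ig_i\le m^D.\tag{4.2}$$

Given a $g_i$-gap $(u,v)$ with $i<J$, apply (iii) to the intervals $u+[\frac58g_{i+1},\frac78g_{i+1}]$ and $v-[\frac58g_{i+1},\frac78g_{i+1}]$. We get an edge $u'v'$ such that $(u,u')$ and $(v',v)$ are $g_{i+1}$-gaps. We say that this edge *splits* $(u,v)$.

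Split $(x,y)$ recursively down to level $J$. There are fewer than $2^J=\rho^{O(1)}=o(\lambda)$ split gaps. The result is a path $X$ from $x$ to $y$ with $\rho^{O(1)}$ steps, each satisfying $\theta_1\vee R$. By $(*)_2$, it suffices to define, with parameters, a set $Z$ such that $X\subseteq Z\subseteq A$ and $|Z|\le\lambda^{O(\log\rho)}$.

*Few candidates for each gap.* Put $K=\lambda^{4D}$. We define sets $Y(u,v)\subseteq A$, uniformly in $u<v$ from $A$, such that:

$(*)_3$ $|Y(u,v)|\le K\lambda^2$ always, and $u',v'\in Y(u,v)$ for each split gap $(u,v)$ with its edge $u'v'$.

Given an order $\prec_0$ of $A$ and $b\in A$, call the points $\prec_0b$ *marks*. Let $Y_b(u,v)$ be the set of endpoints of edges $ww'$ such that $w,w'\in A$, $u<w<w'<v$, and there is no mark in $(u,w]\cup[w',v)$. For fixed $u,v$ these sets form a chain.

We claim that for at least half of the orders $\prec_0$, every split gap has a $b$ with
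$$u',v'\in Y_b(u,v),\qquad|Y_b(u,v)|\le K.\tag{4.3}$$
Generate $\prec_0$ by independent uniform labels. For a split gap of level $i$, mark the points with label at most $1/(\lambda g_{i+1})$. The first condition fails with probability at most $2/\lambda$.

If $g_i\le\lambda^4g_{i+1}$, then $g_i\le K$ and the second condition is automatic. Otherwise consider $(u,u+\lambda^3g_{i+1}]$ and $[v-\lambda^3g_{i+1},v)$. By (i), both contain a mark, except with probability $2e^{-\lambda}$. In that case all the edges counted in $Y_b(u,v)$ run between these two intervals. The distances between them lie in $(g_i/2,g_i]$, where $\pi$ is constant. So the expected number of edges between them is at most $\lambda^6g_{i+1}^2\pi(g_i)\le\lambda^9$, and (iv) gives $|Y_b(u,v)|\le\lambda^{10}\le K$.

Summing over the $o(\lambda)$ split gaps proves the claim. By $(*)_1$ we can fix such an order $\prec_0$ that is available.

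Next generate an order $\prec_1$ by new labels, and let $Q$ be its initial segment of labels at most $1/(K\lambda)$. With probability $1-o(1)$, $Q$ misses the sets chosen in (4.3) and meets each of the at most $m^3$ sets $Y_b(u,v)$ of size greater than $K\lambda^2$. So some available order has an initial segment $Q$ with these properties.

Let $Y(u,v)$ be the largest $Y_b(u,v)$ disjoint from $Q$, or $\emptyset$ if there is none. This is definable with parameters and satisfies $(*)_3$.

*Coding a branch.* Given an order $\prec$ of $A$ and $w\in A\cap(x,y)$, *search* for $w$ as follows. Start with $(u_0,v_0)=(x,y)$. Let $z_i$ be the $\prec$-least point of $A\cap(u_i,v_i)$. Stop if $z_i=w$. Otherwise let $(u_{i+1},v_{i+1})$ be whichever of $(u_i,z_i)$ and $(z_i,v_i)$ contains $w$.

Let $Z$ consist of $x$, $y$, and those $w$ for which some available order gives a search with at most $J$ terms, all satisfying $z_i\in Y(u_i,v_i)$.

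This set is definable. A point $z\in A\cap(x,y)$ is a term of the search exactly when it is the $\prec$-least point of $A$ between $z$ and $w$ inclusive. Its $u_i$ is the nearest point on its left which is $\prec z$ or equals $x$, and $v_i$ is described likewise.

To express the bound $J$, let $B$ consist of the first $J$ points of $A$ after $y$. For the gaps needed in Stage F, the point $x$ lies in the first block of length $\ell$, so these points exist by (i). For other gaps, use $J$ points before $x$ if necessary. Require that in some available order, restricted to the terms and $B$, each term is immediately followed by a point of $B$. This implies that there are at most $J$ terms. Conversely, if there are at most $J$ terms, at least a fraction $1/(2J)!\ge1/m$ of all orders is suitable, so $(*)_1$ supplies one.

By $(*)_3$,
$$|Z|\le2+\sum_{i\le J}(2K\lambda^2)^i=\lambda^{O(\log\rho)}.$$

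Finally, let $w\in X\setminus\{x,y\}$. It is an endpoint of the edge splitting some gap. The chain of gaps from $(x,y)$ down to that one prescribes a search for $w$ with at most $J$ terms, each in the required set $Y(u_i,v_i)$. A uniform order produces this search with probability $\prod_i|A\cap(u_i,v_i)|^{-1}$, which is at least $m^{-D}$ by (4.2). So an available order produces it. Thus $X\subseteq Z$, and we have $\theta_2$.

**Stage F: the new cluster.** In a good window, let $x$ be the least point of the first set $C'_t$. The root is $\theta$-related to $x$. Let $\widehat C$ consist of the root and all $y$ such that $(x,y)$ is an $m$-gap. By (i), $|\widehat C|\ge m\lambda^{-4\delta}/4\ge m^{1-3\delta}$. In a bad window let $\widehat C=\emptyset$.

These sets consist of old ports, and they are defined without reference to $(*)_1$. Each depends only on pairs whose left end is in its window. None depends on a pair joining old ports of different windows. So 4.4 applies to them with the scales $m$ and $\Lambda$, which are a bounded number $j$ of steps apart.

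Suppose that the first window is good, enough windows are reached, and the event of $(*)_1$ holds. Then let $C$ be the set of roots of the reached windows. Otherwise let $C=\emptyset$. In the first case
$$|C|\ge4^{-j}\Lambda/m\ge\Lambda^{1-\gamma}\ge(\Lambda^+)^{1-\delta}.$$
All pairs in $C$ satisfy a sound $\theta'$, obtained from $\theta,\theta_2,R,=$ by boundedly many disjunctions, converses and compositions.

We have examined only pairs inside $[0,\Lambda^+)$, pairs used by the old clusters, and pairs from non-roots to $F$. Every root is an old port, so 4.3(a) holds at scale $\Lambda^+$. For the chosen parameters, the available orders and the sets $Z$ depend only on these pairs. Also $\theta$ occurs only positively in $\theta'$. So 4.3(b) holds as well. ∎

**4.7 Proof of 4.1.** By 1.2 there are $k,\varepsilon_0$ and infinitely many $n$ for which the $\varepsilon_0$-ladder for $\bar q$ has $r_k=n-1$. Fix such an $n\ge\ell_0$. Let $\ell(j)$ be the largest scale not exceeding $\min(n,\ell_0(r_j+1)^{2/\delta})$. By induction on $j\le k$ we find a cluster of scale $\ell(j)$ and error $o(1)$, for a sound formula independent of $n$.

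For $j=0$, let $P=C$ be the set of even numbers below $\ell_0$. The formula says that the distance is even and less than $\ell_0$.

For the step, write $\ell=\ell(j)$. If $\ell^+>n$, there is nothing to do. Otherwise $\ell^\delta\ge\ell_0^{\delta/2}(r_j+1)$, and there are two cases.

If $r_{j+1}<8\ell^{c_0}$, then $\ell(j+1)\le\ell^{O(1)}$, and 4.5 suffices.

If $r_{j+1}\ge8\ell^{c_0}$, then $r_{j+1}\ge2r_j+2$. The minimality of $r_{j+1}$ gives
$$(r_j+1)\sum_{r_{j+1}/2\le i<n}q_i>\varepsilon_0 .$$
By (4.1), $L=r_{j+1}/8$ satisfies the hypothesis of 4.6 when $\ell_0$ is large. Apply 4.6 and then 4.5.

The disjunction of the formulas for the different cases completes the induction.

We now have a $\theta$-cluster $C$ of a scale $\ell$ with $\ell\le n<\ell^+$. Place it in $M_{4n+1}$, together with its mirror image $C''$ at the right end. They use only pairs inside $[0,2n)$ and $(2n,4n]$ respectively, and both consist of even numbers. Whp both are nonempty. The expected number of edges between them is then at least $\ell^{2-2\delta}(4\ell^+)^{-\alpha}\ge\ell^\delta$.

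Let $\psi$ say that some edge has one end $\theta$-related to the first vertex, and the other end related to the last vertex by the mirror image of $\theta$. For large $\ell_0$ we get $a_\psi^{4n+1}>1-\varepsilon$. By soundness, $\psi$ is false whenever the number of vertices is even. ∎

## §5 Thin Divergent Series

**5.1 Context.** In 5.1–5.3, $\bar q$ is nonincreasing and thin, and $\sum q_i=\infty$. Extend $S(n)=\sum_{i\le n}q_i$ piecewise linearly, and let $N$ be the inverse function. Note that $N(y)\ge y$.

For reals $y\ge2$ and $a\ge1$, call $y$ *$(0,a)$-high* if $N(y-1/a)\le N(y)/2$. Call it *$(k+1,a)$-high* if it is $(k,N(y-1/a))$-high. These properties are preserved when $a$ is decreased.

For each $k$, all large $y$ are $(k,1)$-high. To see this, take $n=\lceil N(y)\rceil+1$ and the $\frac12$-ladder of $M_n$. The expected number of edges from $[0,r_j]$ beyond $r_{j+1}$ is at most $\log2$. By monotonicity of $\bar q$,
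$$(r_j+1)\big(S(n-1)-S(r_{j+1})\big)\le1 .$$
So $a\le r_j+1$ implies $N(y-1/a)\le r_{j+1}$. Iterate this from $a=1$, and note that $r_{k+1}\le r_{k+2}-1\le N(y)/2$ by 1.2(b).

**5.2 Claim.** For $\alpha>1$, the sequence $\max(q_i,i^{-\alpha})$ is thin.

*Proof.* Let $n\to\infty$, and put $y=S(n)$, $b_0=1$ and $b_{j+1}=N(y-2/b_j)\le n$. We show by induction on $j\ge1$ that:

- $b_j\to\infty$, and $b_j$ eventually exceeds every fixed power of $b_{j-1}$;
- for each $k$, eventually every $y'\in[y-1/b_{j-1},y]$ is $(k,b_j)$-high.

The second assertion follows from the previous stage, or from 5.1 if $j=1$, because $N(y'-1/b_{j-1})\ge b_j$. The first is clear for $j=1$. By $(0,b_j)$-highness, $N$ doubles on each subinterval of length $1/b_j$ of $[y-1/b_{j-1},y]$. Hence $b_{j+1}\ge2^{b_j/b_{j-1}-3}b_j$, which gives the first assertion for $j+1$.

For the new sequence, the expected number of edges from $[0,2b_{2j}]$ beyond $2b_{2j+2}$ is at most
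$$3b_{2j}\big(2/b_{2j+1}+O(b_{2j+2}^{1-\alpha})\big)\to0 .$$
Now use $(*)$ of 1.2 with $x_j=2b_{2j}$. ∎

**5.3 Proof of 1.5(2).** Let $A_0(s)=2s$, and let $A_{k+1}(s)$ be the result of applying $A_k$ to $1$, $s$ times. Every primitive recursive function is eventually below some $A_k$. We prove the following by induction on $k$, for integers $s\ge1$.

$(*)_k$ If $N(y_0)\ge sa$ and every $y\in[y_0+\frac1a,y_0+\frac{k+1}a]$ is $(k,a)$-high, then $N(y_0+\frac{k+1}a)\ge A_k(s)a$.

For $k=0$ this is the definition. For $k+1$, put $a'=sa$. Every $y\in[y_0+\frac1a,y_0+\frac{k+2}a]$ is $(k,a')$-high, since $N(y-1/a)\ge a'$. Cut this interval into $s$ pieces of length $(k+1)/a'$, and apply $(*)_k$ with $a'$ to each in turn. The ratio $N/a'$ starts at a value at least $1$, so it ends at a value at least $A_{k+1}(s)$. This proves $(*)_{k+1}$.

Taking $a=1$, we get $N(y+k+1)\ge A_k(\lfloor y\rfloor)$ for every $k$ and all large $y$, which suffices. ∎

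**5.4 Proof of 1.4.** Let $q'_i=\max(q_i,i^{-\alpha})$. If $\bar q$ is thin, so is $\bar q'$: by 1.2 if $\sum q_i<\infty$, and by 5.2 otherwise. Then (b) and (c) follow from 1.2 and 1.3.

If $\bar q$ is not thin, neither is $\bar q'$, and 4.1 applied to $\bar q'$ refutes (b). Under the additional hypothesis, 4.1 applied to $\bar q$ refutes (c). ∎

**5.5 Proof of 1.5(1).** Put $N_s=2^{2^s}$. We first show the following.

$(**)_k$ For every integer $a\ge0$ and every $\eta\in(0,1]$ there is a finite string $\mu_{a+1},\dots,\mu_b\ge0$ with sum $\eta$ such that, whenever $\mu_t>0$, there are $a=t_1<\dots<t_k<t$ with
$$\sum_{t_{j+1}<s\le t}\mu_s\le N_{t_j}^{-2}\qquad(1\le j<k).$$

For $k=1$, take the single term $\eta$. For $k+1$, start with $\mu_{a+1}=0$, split $\eta$ into finitely many parts of size at most $N_a^{-2}$, and append a string given by $(**)_k$ for each part in turn. Put $a$ in front of the chains of these strings.

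Now concatenate strings given by $(**)_k$ with $\eta=1/k$, for $k=1,2,\dots$. Let
$$q_i=\sum_{s\ge1:\ N_s\ge i}\mu_s/N_s .$$
This is a nonincreasing sequence in $[0,1]$, and $\sum q_i=\sum\mu_s=\infty$.

Suppose $N_{t-1}<n\le N_t$. For $r<t$ we have
$$\sum_{N_r<i\le n}q_i\le\sum_{r<s\le t}\mu_s+2/N_t .$$
Take the last positive $\mu_s$ with $s\le t$. Say it lies in the $k$-th string, and let $t_1<\dots<t_k$ be its chain. Both $k$ and $t_1$ tend to infinity with $n$. Put $x_0=0$ and $x_j=2N_{t_j}$ for $1\le j<k$. Then $x_{k-1}<n-1$ for large $n$.

The expected number of edges from $0$ beyond $x_1$ is at most $1/k+2/N_t$. For $1\le j<k-1$, the expected number from $[0,x_j]$ beyond $x_{j+1}$ is at most $3N_{t_j}(N_{t_j}^{-2}+2/N_t)\le9/N_{t_j}$. The sum of these bounds tends to 0. By $(*)$ of 1.2, $\bar q$ is thin. ∎

## References

[BB] I. Benjamini and N. Berger, The diameter of long-range percolation clusters on finite cycles, *Random Structures & Algorithms* 19 (2001), 102–111.

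[Bi] M. Biskup, On the scaling of the chemical distance in long-range percolation models, *Annals of Probability* 32 (2004), 2938–2977.

[Bo] R. B. Boppana, The average sensitivity of bounded-depth circuits, *Information Processing Letters* 63 (1997), 257–261.

[BoSp] R. B. Boppana and J. Spencer, Smoothness laws for random ordered graphs, in *Logic and Random Structures*, DIMACS Series 33, AMS, 1997.

[CHSh 245] K. J. Compton, C. W. Henson and S. Shelah, Nonconvergence, undecidability, and intractability in asymptotic problems, *Annals of Pure and Applied Logic* 36 (1987), 207–224.

[DoSh 953] M. Doron and S. Shelah, Hereditary zero-one laws for graphs, arXiv:1006.2888.

[FW] J. Foy and A. R. Woods, Probabilities of sentences about two linear orderings, in *Feasible Mathematics*, Birkhäuser, 1990.

[Gf] H. Gaifman, On local and non-local properties, in *Logic Colloquium '81*, North-Holland, 1982, 105–135.

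[LuSh 435] T. Łuczak and S. Shelah, Convergence in homogeneous random graphs, *Random Structures & Algorithms* 6 (1995), 371–391.

[NS] C. M. Newman and L. S. Schulman, One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$, *Communications in Mathematical Physics* 104 (1986), 547–571.

[Sa] W. J. Savitch, Relationships between nondeterministic and deterministic tape complexities, *Journal of Computer and System Sciences* 4 (1970), 177–192.

[Sh 463] S. Shelah, On the very weak 0-1 law for random graphs with orders, *Journal of Logic and Computation* 6 (1996), 137–159.

[Sh 548] S. Shelah, Very weak zero one law for random graphs with order and random binary functions, *Random Structures & Algorithms* 9 (1996), 351–358.

[SV] R. Shaltiel and E. Viola, Hardness amplification proofs require majority, *SIAM Journal on Computing* 39 (2010), 3122–3154.
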